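\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{Extrinsic Symplectic Symmetric Spaces\\ and Geodesic Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\phi: M \to V$ be a symplectic immersion into a symplectic vector space.
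Krantz and Schwachh\"ofer proved that $\phi$ has parallel second fundamental form
exactly when it factors through an extrinsically symmetric immersion. They also
proved that all extrinsically symmetric immersions of a given symplectic symmetric
space reduce to one and the same full immersion.

We give short proofs of these theorems which use neither Lie algebras nor curvature.
The main observation is that a small geodesic triangle in an extrinsic symplectic
symmetric space has the same symplectic area as the straight triangle in $V$ with
the same vertices.
\end{abstract}

\section{Introduction}

A submanifold of Euclidean space is called {\em extrinsically symmetric} if it is
preserved by the reflections in all of its affine normal spaces. D.~Ferus
\cite{Fe1, Fe2} classified these submanifolds and characterized them locally by
their second fundamental form being parallel. W.~Str\"ubing \cite{Str} found a more
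direct approach to this characterization by studying geodesics; see also
\cite{Esch}. For pseudo-Euclidean ambient spaces, we refer to \cite{Kath, KE}.

The symplectic theory was initiated by Cahen, Gutt, Richard and Schwachh\"ofer
\cite{CGRS} and continued by Krantz and Schwachh\"ofer \cite{KS}, whose terminology
we adopt. Let $(V, \Om)$ be a symplectic vector space and $M$ a connected manifold.
An immersion $\phi: M \to V$ is {\em symplectic} if $\om := \phi^*\Om$ is
non-degenerate. Each $p \in M$ then determines the reflection $\sigma_p$ of $V$ in
the affine normal space at $p$. If, in addition, $M$ is a symmetric space whose
symmetries $s_p$ satisfy
\[
\phi \circ s_p = \sigma_p \circ \phi,
\]
then $\phi$ is an {\em extrinsic symplectic immersion} of $(M, \om)$. The purpose of
this article is to give simpler proofs of the four main results of \cite{KS}. The
first is the analogue of Ferus' characterization.

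\begin{thmA}
For a symplectic immersion $\phi: M \to V$, the following are equivalent.
\begin{enumerate}
\item The shape operator of $\phi$, or equivalently its second fundamental form, is
parallel.
\item We have $\phi = \hat\phi \circ \eps$, where $\eps: M \to \hat M$ is a local
diffeomorphism into a symmetric space and $\hat\phi: \hat M \to V$ is an extrinsic
symplectic immersion.
\end{enumerate}
\end{thmA}

An immersion is {\em full} if the affine hull of its image is the whole ambient
space. Two immersions $\phi_i: M \to V_i$ are {\em affinely equivalent} if
$\phi_2 = \iota \circ \phi_1$ for an affine symplectic isomorphism
$\iota: V_1 \to V_2$.

\begin{thmB}
If $(M, \om)$ has an extrinsic symplectic immersion, then it has a full one, and any
two full ones are affinely equivalent.
\end{thmB}

The full immersion can be extracted from any other one. Suppose that
$0 \in \phi(M)$, and let $V'$ be the linear span of $\phi(M)$. Then $\Om$ descends
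to a symplectic form $\Om_0$ on $V_0 := V'/(V' \cap V'^\perp)$. We write
$\pi: V' \to V_0$ for the quotient map.

\begin{thmC}
For every extrinsic symplectic immersion $\phi$ of $(M, \om)$ with $0 \in \phi(M)$,
the map $\pi \circ \phi: M \to V_0$ is the full extrinsic symplectic immersion of
$(M, \om)$.
\end{thmC}

\begin{corD}
Among the extrinsic symplectic immersions of $(M, \om)$, the full ones are precisely
those which minimize the dimension of the ambient space.
\end{corD}

In the last three statements, the form $\om$ is kept fixed. This is left implicit in
the introduction of \cite{KS}, but it is a hypothesis of the uniqueness result
\cite[Proposition~5.5]{KS} from which they are deduced there.
Example~\ref{ex:omega} below shows that it cannot be dropped.

The only previous proofs known to us are those in \cite{KS}. They rest on a
correspondence between extrinsic symplectic immersions and certain homomorphisms of
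Lie algebras. For Theorem~A, a Lie algebra is constructed by an argument of
\cite{Fe1} and then integrated. For Theorem~B, the space of curvature tensors is
identified with the second exterior power of the symplectic Lie algebra
(\cite[Lemma~1.8]{CGRS}). The normal space is recovered from the curvature in this
way, and the resulting linear map is checked to intertwine the homomorphisms.

We need none of these steps. For Theorem~B, we show that if $\phi(o) = 0$, then
\[
\Om(\phi(p), \phi(q)) = 2 \int_{\Delta_{pq}} \om
\]
for $p, q$ near $o$, where $\Delta_{pq}$ is a geodesic triangle with vertices
$o, p, q$. The right hand side is intrinsic, and a spanning family of vectors in a
symplectic vector space is determined by its pairwise products. For Theorem~A, we
glue all parallel submanifolds of $V$ into a single manifold. Each normal reflection
acts on this manifold with a fixed point, so it preserves the corresponding
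connected component, and the components are therefore symmetric spaces.

Several ingredients are borrowed. Lemma~\ref{lem:geodesic} is Str\"ubing's argument
\cite{Str}, written in terms of the operator $\Lambda$ used in
\cite{Fe1, CGRS, KS}. Gluing germs is the classical device of analytic continuation;
for $2$-jets and extensions of parallel submanifolds in Riemannian geometry, see
Jentsch and Reckziegel \cite{JR}. Symplectic areas of geodesic triangles are
familiar from the quantization of symmetric spaces \cite{Wei, Bie}, and recovering a
map from its pairwise products is the standard uniqueness argument for reproducing
kernels \cite{Aro}. The short verifications in Lemma~\ref{lem:easy} and in the proof
of Theorem~C are essentially those of \cite{CGRS, KS}. We are not aware of an earlier
occurrence of the area formula or of its application to Theorem~B.

Section~\ref{sec:prelim} collects the standard facts which we use. The area formula
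is derived in section~\ref{sec:triangles}, and Theorem~A in
section~\ref{sec:parallel}. Section~\ref{sec:full} contains the proofs of the other
three statements, followed by the example.

\section{Preliminaries} \label{sec:prelim}

\subsection{Symmetric spaces} \label{sec:symmetric}

A {\em symmetric space} is a connected manifold $M$ with an affine connection such
that each $p \in M$ is fixed by an affine involution $s_p: M \to M$ with
$(ds_p)_p = -Id$. For the equivalence of this definition with those by coset spaces
or by axioms on the maps $s_p$, see \cite[Ch.~XI]{KN} and \cite[Ch.~II]{Loos}.

Since affine maps preserve geodesics, every geodesic $\ga$ satisfies
\begin{equation} \label{eq:reverse}
s_{\ga(m)}(\ga(t)) = \ga(2m - t).
\end{equation}
The connection of $M$ is the only one which is invariant under all symmetries.
Indeed, the difference $D$ of two such connections is a tensor, and its invariance
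under $s_p$ gives $-D(x,y) = D(-x,-y) = D(x,y)$ for $x, y \in T_pM$.

We call an open set {\em convex} if it is a normal neighborhood of each of its
points. For any affine connection, every point has a convex neighborhood
(\cite[I, Thm.~6.2]{Hel}).

\subsection{Symplectic immersions} \label{sec:immersions}

Let $\phi: M \to V$ be a symplectic immersion. We identify $T_pM$ with
$T_p := d\phi(T_pM)$ and let $N_p$ be its $\Om$-orthogonal complement, so that
$V = T_p \oplus N_p$. Let $\rho_p$ be the linear symplectic map which equals $-Id$
on $T_p$ and $Id$ on $N_p$. The {\em normal reflection} at $p$ is
\[
\sigma_p(v) := \phi(p) + \rho_p(v - \phi(p)).
\]

We split the flat connection of the bundle $M \times V$ as
\begin{equation} \label{eq:split}
\mathring\nabla_x = \nabla_x + \Lambda(x),
\end{equation}
where the connection $\nabla$ preserves the tangent and the normal bundle, and
$\Lambda(x) \in \End(V)$ maps $T_p$ to $N_p$ and $N_p$ to $T_p$ for $x \in T_p$. The
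two components of $\Lambda$ are the {\em second fundamental form}
$\al(x,y) := \Lambda(x)y$ and the {\em shape operator} $A_\xi x := \Lambda(x)\xi$,
where $y \in T_p$ and $\xi \in N_p$. As the splitting is orthogonal, we have
$\nabla \Om = 0$ and $\Om(\al(x,y), \xi) = \Om(A_\xi x, y)$. Hence the conditions
$\nabla \al = 0$, $\nabla A = 0$ and $\nabla \Lambda = 0$ are equivalent. If they
hold, we call $\phi$ {\em parallel}.

These constructions are {\em natural} in the following sense. Let $\phi': M' \to V$
be another symplectic immersion, and suppose that $\phi' \circ \psi = g \circ \phi$
for a local diffeomorphism $\psi$ and an affine symplectic map $g$. Then $\psi$ and
the linear part of $g$ preserve the flat connection and the splitting, so they carry
$\nabla$ and $\Lambda$ to the corresponding objects for $\phi'$.

\section{Extrinsic symplectic immersions and triangles} \label{sec:triangles}

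\begin{df}
A symplectic immersion $\phi: M \to V$ of a symmetric space is an {\em extrinsic
symplectic immersion} of $(M, \om)$ if $\phi^*\Om = \om$ and
$\phi \circ s_p = \sigma_p \circ \phi$ for every $p \in M$.
\end{df}

Throughout this section, $\phi$ denotes such an immersion.

\begin{lem}[cf.\ {\cite[Section~1]{CGRS}}] \label{lem:easy}
The connection induced by $\phi$ on $TM$ is that of the symmetric space $M$, and
$\phi$ is parallel.
\end{lem}

\begin{proof}
By naturality, the induced connection is invariant under all $s_p$, which gives the
first claim. Naturality also yields, for $x, y, z \in T_p$,
\[
\rho_p\bigl((\nabla_x \al)(y,z)\bigr) = (\nabla_{-x}\al)(-y,-z)
= -(\nabla_x \al)(y,z).
\]
Since $\rho_p$ fixes normal vectors, $\nabla \al = 0$.
\end{proof}

The next lemma says that each geodesic is mapped into an isotropic affine subspace.
It is here that the skew-symmetry of $\Om$ is essential.

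\begin{lem} \label{lem:isotropic}
If $\ga$ is a geodesic of $M$ and $c := \phi \circ \ga$, then
$\Om(\dot c(t), \dot c(u)) = 0$ for all $t, u$.
\end{lem}

\begin{proof}
Let $p := \ga(\frac{t+u}{2})$. By (\ref{eq:reverse}), we have
$\sigma_p(c(r)) = c(t + u - r)$. Differentiating at $r = t$ and at $r = u$, we get
$\rho_p \dot c(t) = -\dot c(u)$ and $\rho_p \dot c(u) = -\dot c(t)$. As $\rho_p$ is
symplectic, it follows that
$\Om(\dot c(t), \dot c(u)) = \Om(\dot c(u), \dot c(t))$, so both sides vanish.
\end{proof}

Fix $o \in M$ and a convex neighborhood $U$ of $o$. For $p, q \in U$, let
$\ga_{pq}: [0,1] \to U$ be the geodesic from $p$ to $q$. Joining its points to $o$,
we obtain the {\em geodesic triangle}
\[
\Delta_{pq}: [0,1]^2 \longrightarrow U, \qquad
\Delta_{pq}(r,t) := \exp_o\bigl(r \exp_o^{-1}(\ga_{pq}(t))\bigr).
\]
This smooth map is defined in terms of the symmetric space $M$ alone.

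\begin{thm} \label{thm:area}
If $\phi(o) = 0$, then for all $p, q \in U$
\[
\Om(\phi(p), \phi(q)) = 2 \int_{\Delta_{pq}} \om.
\]
\end{thm}

\begin{proof}
The $1$-form $\lambda_v := \Om(v, \cdot)$ on $V$ satisfies $d\lambda = 2\Om$. Let
$\ga: [0,1] \to M$ be a geodesic and $c := \phi \circ \ga$. Integrating
Lemma~\ref{lem:isotropic} gives $\Om(c(t) - c(0), \dot c(t)) = 0$, and hence
\[
\int_\ga \phi^*\lambda = \int_0^1 \Om(c(t), \dot c(t))\, dt
= \int_0^1 \Om(c(0), \dot c(t))\, dt = \Om(c(0), c(1)).
\]
The boundary of $\Delta_{pq}$ consists of geodesics from $o$ to $p$, from $p$ to $q$
and from $q$ to $o$, together with a constant path. Since $\phi(o) = 0$, the integral
of $\phi^*\lambda$ over this boundary equals $\Om(\phi(p), \phi(q))$. The claim now
follows from Stokes' theorem.
\end{proof}

\section{Immersions with parallel second fundamental form} \label{sec:parallel}

\begin{lem}[cf.\ \cite{Str}] \label{lem:geodesic}
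Let $\phi: M \to V$ be a parallel symplectic immersion, and let $x \in T_p$. Along
the geodesic $\ga(t) = \exp_p(tx)$ of the induced connection, we have
\begin{equation} \label{eq:exp}
\phi(\exp_p(tx)) = \phi(p) + \int_0^t e^{u \Lambda(x)} x \, du.
\end{equation}
In particular, $\phi \circ \ga$ is real analytic.
\end{lem}

\begin{proof}
Let $c := \phi \circ \ga$ and $L(t) := \Lambda(\dot\ga(t)) \in \End(V)$. Both
$\dot c$ and $L$ are $\nabla$-parallel along $\ga$. By (\ref{eq:split}), their
ordinary derivatives are therefore $\ddot c = L \dot c$ and $\dot L = [L, L] = 0$.
Thus $L(t) = \Lambda(x)$ and $\dot c(t) = e^{t\Lambda(x)}x$.
\end{proof}

\begin{proof}[\bf Proof of Theorem A]
The second condition implies the first by Lemma~\ref{lem:easy} and naturality.

For the converse, let $n := \dim M$. By a {\em piece} we mean an embedded
$n$-dimensional submanifold $S \subset V$ whose inclusion is a parallel symplectic
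immersion. Its {\em jet} at $v \in S$ is
\[
j_S(v) := (v, T_v, \Lambda|_{T_v}).
\]
This is a point of the vector bundle $\mathcal E$ over $V \times Gr_n(V)$ whose fiber
at $(v, T)$ is $\Hom(T, \End(V))$. Let $\J \subset \mathcal E$ be the set of all jets
of all pieces.

If $j_S(v) = j_{S'}(v)$, then by (\ref{eq:exp}) the exponential maps of $S$ and $S'$
at $v$ agree near $0$. Thus, {\em two pieces have the same jet at $v$ if and only if
they coincide near $v$}. It follows that the transition maps
$j_{S'}^{-1} \circ j_S$ are identity maps between open subsets of $S$ and $S'$. We
may therefore give $\J$ the topology and the smooth structure for which each $j_S$ is
a diffeomorphism onto an open subset. The projection $\hat\phi: \J \to V$,
$j_S(v) \mapsto v$, is then a symplectic immersion. The space $\J$ is Hausdorff,
since it injects continuously into $\mathcal E$. Its connected components are second
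countable, since they carry Riemannian metrics pulled back from $V$.

Affine symplectic maps $g$ of $V$ take pieces to pieces. Hence they act on $\J$ by
the diffeomorphisms $g \cdot j_S(v) := j_{g(S)}(g(v))$, and $\hat\phi$ is
equivariant. The normal reflection $\sigma_z$ at $z = j_S(v)$ fixes $z$, because it
preserves $v$ and $T_v$, and
\[
\rho_z \Lambda(x) \rho_z^{-1} = -\Lambda(x) = \Lambda(\rho_z x)
\quad \mbox{for } x \in T_v.
\]
So $\sigma_z$ restricts to an involution $s_z$ of the connected component of $z$,
and $\hat\phi \circ s_z = \sigma_z \circ \hat\phi$. This identity shows that
$(ds_z)_z = -Id$ and, by naturality, that $s_z$ preserves the induced connection.
Consequently, every component of $\J$ is a symmetric space on which $\hat\phi$ is an
extrinsic symplectic immersion.

Now let $\phi: M \to V$ be parallel. It maps a small neighborhood of any point
diffeomorphically onto a piece. Hence $\eps(p) := (\phi(p), T_p, \Lambda|_{T_p})$
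defines a local diffeomorphism $\eps: M \to \J$ with $\hat\phi \circ \eps = \phi$.
As $M$ is connected, $\eps(M)$ lies in a single component $\hat M$ of $\J$.
\end{proof}

\section{Full immersions} \label{sec:full}

\begin{prop} \label{prop:unique}
Any two full extrinsic symplectic immersions $\phi_i: M \to (V_i, \Om_i)$, $i = 1,2$,
of $(M, \om)$ are affinely equivalent.
\end{prop}

\begin{proof}
After translations, we may assume that $\phi_1(o) = 0$ and $\phi_2(o) = 0$. By
Theorem~\ref{thm:area},
\begin{equation} \label{eq:gram}
\Om_1(\phi_1(p), \phi_1(q)) = \Om_2(\phi_2(p), \phi_2(q))
\end{equation}
for all $p, q$ in a convex neighborhood $U$ of $o$.

To extend this identity, let $h: M \to \R$ be a function which is real analytic along
each geodesic, and let $Z$ be the interior of its zero set. Then $h$ vanishes on all
geodesics which start in $Z$. So $Z$ contains every convex set which it meets, and
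hence is closed. Thus $Z$ is either empty or all of $M$. By Lemmas~\ref{lem:easy}
and~\ref{lem:geodesic}, this applies to the difference of the two sides of
(\ref{eq:gram}), first as a function of $p$ for fixed $q \in U$, and then as a
function of $q$ for fixed $p \in M$. Therefore, (\ref{eq:gram}) holds for all
$p, q \in M$.

Since $\phi_i(M)$ spans $V_i$ and $\Om_i$ is non-degenerate, a linear relation
$\sum_k a_k \phi_i(p_k) = 0$ holds if and only if
$\sum_k a_k \Om_i(\phi_i(p_k), \phi_i(q)) = 0$ for all $q \in M$. By
(\ref{eq:gram}), this condition does not depend on $i$. Hence
$\phi_1(p) \mapsto \phi_2(p)$ extends to a well defined linear isomorphism
$V_1 \to V_2$, which is symplectic by (\ref{eq:gram}).
\end{proof}

\begin{proof}[\bf Proof of Theorem C]
Let $\phi_0 := \pi \circ \phi$. As $\phi_0^*\Om_0 = \phi^*\Om = \om$ is
non-degenerate, $\phi_0$ is a symplectic immersion. It is full because its image
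contains $0$ and spans $V_0$. Since $T_p \subset V'$, we have
$V' = T_p \oplus (N_p \cap V')$, and $\pi$ maps these two summands into the tangent
and the normal space of $\phi_0$ at $p$, respectively. So the normal reflection
$\sigma_p^0$ of $\phi_0$ satisfies $\sigma_p^0 \circ \pi = \pi \circ \sigma_p$ on
$V'$, whence $\sigma_p^0 \circ \phi_0 = \phi_0 \circ s_p$. Thus $\phi_0$ is a full
extrinsic symplectic immersion of $(M, \om)$. By Proposition~\ref{prop:unique}, it is
the only one up to affine equivalence.
\end{proof}

\begin{proof}[\bf Proof of Theorem B and Corollary D]
We can always achieve $0 \in \phi(M)$ by a translation, so Theorem~B follows from
Theorem~C and Proposition~\ref{prop:unique}. In particular, $d := \dim V_0$ depends
only on $(M, \om)$, and it is the ambient dimension of the full immersion. For any
extrinsic symplectic immersion of $(M, \om)$ we have $\dim V \geq \dim V' \geq d$.
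Hence $d$ is the minimal ambient dimension, and $\dim V = d$ forces $V' = V$.
\end{proof}

This completes the proofs. We close with an example which shows that both Theorem~B
and Corollary~D would be false if $\om$ were allowed to vary.

\begin{ex} \label{ex:omega}
Let $f: E \to W$ be a homogeneous quadratic map from a vector space to a symplectic
vector space $(W, \Om_W)$. On $V := E \oplus E^* \oplus W$ we use the form
\[
\Om((a, \eta, w), (a', \eta', w')) := \eta'(a) - \eta(a') + \Om_W(w, w'),
\]
and we let $M_f := \{(q, \eta, f(q)) \mid q \in E,\ \eta \in E^*\}$. This is a special
case of the construction in \cite[Section~2]{CGRS}. The tangent vectors at a point
over $q$ are the vectors $(a, \eta, df_q(a))$, and normal vectors have no
$E$-component. It follows that $M_f$ is a symplectic submanifold. It is invariant
under its normal reflections, since $f(q+a) - 2\,df_q(a) = f(q-a)$. So $M_f$ is a
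simply connected symmetric space whose inclusion is an extrinsic symplectic
immersion. The inclusion is full if the components of $f$ are linearly independent.

At the origin, the tangent space is $E \oplus E^*$, and $\al$ is the Hessian of $f$
applied to the $E$-components. By the Gauss equation
\[
\om(R(a,b)c, e) = \Om(\al(b,c), \al(a,e)) - \Om(\al(a,c), \al(b,e)),
\]
the curvature $R$ vanishes if one of its arguments lies in $E^*$. For
$a, b, c \in E$, the same equation shows that $R(a,b)c \in E^*$ is the differential
at $c$ of the function $q \mapsto (f^*\Om_W)_q(a,b)$.

Now let $E = \R^4$ with coordinates $x_1, x_2, y_1, y_2$. Let $W$ be $\R^4$ or $\R^6$
with $\Om_W = \sum_k dw_{2k-1} \wedge dw_{2k}$, and consider the maps
\begin{align*}
f_- &:= (x_1^2 - y_1^2,\ x_1y_1 + x_2^2,\ x_2^2 - y_2^2,\ x_2y_2 - y_1^2),\\
f_+ &:= (x_1^2 + y_1^2,\ x_1y_1 + x_2^2,\ x_2^2 + y_2^2,\ x_2y_2 + y_1^2,\
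2y_1^2,\ y_2^2).
\end{align*}
Each has linearly independent components, and $f_\pm^*\Om_W = \beta \pm \beta'$,
where
\[
\beta := 2x_1^2\, dx_1 \wedge dy_1 + 2x_2^2\, dx_2 \wedge dy_2
+ 4x_1x_2\, dx_1 \wedge dx_2
\]
and $\beta'$ is obtained from $\beta$ by exchanging the letters $x$ and $y$. The
coefficients of $\beta$ depend only on $x_1, x_2$, and those of $\beta'$ only on
$y_1, y_2$. Hence the automorphism of $E \oplus E^*$ which negates $dy_1, dy_2$ and
fixes $dx_1, dx_2$ and all vectors of $E$ takes the curvature of $M_{f_-}$ to that of
$M_{f_+}$. A simply connected symmetric space is determined by its curvature tensor
at one point (\cite[VI, Thm.~7.8]{KN}). Thus $M_{f_-} \cong M_{f_+}$ is an
$8$-dimensional symmetric space which has full extrinsic symplectic immersions into
both $\R^{12}$ and $\R^{14}$.
\end{ex}

\begin{thebibliography}{CGRS}

\bibitem[Aro]{Aro} N.~Aronszajn, {\em Theory of reproducing kernels}, Trans. Amer.
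Math. Soc. {\bf 68} (1950), 337--404.

\bibitem[Bie]{Bie} P.~Bieliavsky, {\em Strict quantization of solvable symmetric
spaces}, J. Symplectic Geom. {\bf 1} (2002), 269--320; arXiv:math/0010004.

\bibitem[CGRS]{CGRS} M.~Cahen, S.~Gutt, N.~Richard, L.~Schwachh\"ofer, {\em Extrinsic
symplectic symmetric spaces}, J. Geom. Phys. {\bf 59} (2009), 409--425;
arXiv:0805.3913.

\bibitem[Esch]{Esch} J.-H.~Eschenburg, {\em Parallelity and extrinsic homogeneity},
Math. Z. {\bf 229} (1998), 339--347.

\bibitem[Fe1]{Fe1} D.~Ferus, {\em Immersions with parallel second fundamental form},
Math. Z. {\bf 140} (1974), 87--93.

\bibitem[Fe2]{Fe2} D.~Ferus, {\em Symmetric submanifolds of Euclidean space}, Math.
Ann. {\bf 247} (1980), 81--93.

\bibitem[Hel]{Hel} S.~Helgason, {\em Differential Geometry, Lie Groups, and Symmetric
Spaces}, Academic Press, 1978.

\bibitem[JR]{JR} T.~Jentsch, H.~Reckziegel, {\em Submanifolds with parallel second
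fundamental form studied via the Gau{\ss} map}, Ann. Global Anal. Geom. {\bf 29}
(2006), 51--93.

\bibitem[Kath]{Kath} I.~Kath, {\em Indefinite extrinsic symmetric spaces I},
arXiv:0809.4713.

\bibitem[KE]{KE} J.~R.~Kim, J.-H.~Eschenburg, {\em Indefinite extrinsic symmetric
spaces}, Manuscripta Math. {\bf 135} (2011), 203--214.

\bibitem[KN]{KN} S.~Kobayashi, K.~Nomizu, {\em Foundations of Differential Geometry},
Vols.~I and~II, Interscience, 1963 and 1969.

\bibitem[KS]{KS} T.~Krantz, L.~J.~Schwachh\"ofer, {\em Extrinsically immersed
symplectic symmetric spaces}, arXiv:0909.5322.

\bibitem[Loos]{Loos} O.~Loos, {\em Symmetric Spaces I: General Theory}, Benjamin,
1969.

\bibitem[Str]{Str} W.~Str\"ubing, {\em Symmetric submanifolds of Riemannian
manifolds}, Math. Ann. {\bf 245} (1979), 37--44.

\bibitem[Wei]{Wei} A.~Weinstein, {\em Traces and triangles in symmetric symplectic
spaces}, Contemp. Math. {\bf 179} (1994), 261--270.

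\end{thebibliography}

\end{document}
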